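\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fz{\mathfrak{z}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fe{\mathfrak{e}}
\newcommand\ff{\mathfrak{f}}
\newcommand\fso{\mathfrak{so}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\cH{\mathcal{H}}
\newcommand\psl{\mathrm{PSL}(2,\R)}
\newcommand\pgl{\mathrm{PGL}(2,\R)}
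\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Components of $\Hom(\pi,G)$ for non-orientable surfaces]{Components of representation spaces of non-orientable surfaces in all simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed non-orientable surface of genus at least $3$. We count the connected components of $\Hom(\pi_1(M),G)$ for every connected simple real Lie group $G$ with trivial centre, classical or exceptional. In particular we determine when the obstruction class in $\pi_1(G)/2\pi_1(G)$ is a complete invariant. It is one for all Hermitian, complex and rank one groups. The case $G=\psl$ is a theorem of Palesi.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be the connected sum of $k\geq 3$ projective planes, let $\pi$ be its fundamental group, and let $G$ be a connected Lie group. The topological type of a flat $G$-bundle does not change under deformation. It therefore defines the obstruction map
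$$o_2:\pi_0(\Hom(\pi,G))\longrightarrow H^2(M,\pi_1(G))=\pi_1(G)/2\pi_1(G).$$
We ask when this map is a bijection, and how many components it misses when it is not.

For orientable surfaces the question has a long history. Goldman \cite{goldman} answered it for $\psl$, Li \cite{li} for complex semisimple groups, and Hitchin \cite{hitchin92} for $\mathrm{PSL}(n,\R)$, where he found components that $o_2$ does not detect. The groups $\mathrm{SO}(p,q)$ were treated in \cite{collier,sopq}. Bradlow, Collier, Garc\'ia-Prada, Gothen and Oliveira \cite{cayley} gave a uniform construction of such components, the Cayley components, from what they call magical $\fsl_2$-triples. They conjectured a complete description of the components, and listed all non-compact real forms of exceptional type among the open cases.

Less is known for non-orientable surfaces. Ho and Liu \cite{holiu1,holiu2} showed that $o_2$ is bijective for compact $G$, and Palesi \cite{palesi} showed it for $G=\psl$. The components were later counted for $\pgl$ by Palesi \cite{palesi2} and for $\mathrm{Isom}(\mathbb H^3)$ by Dur\'an Batalla \cite{duran}. The irreducible components for $\mathrm{GL}(n,\C)$ and $\mathrm{SL}(n,\C)$ are found in \cite{bc}. Hitchin's equations on $M$ are studied in \cite{hww}, and its Hitchin components in \cite{als}.

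We give the answer for all simple groups with trivial centre.

\begin{thm}\label{thm:main}
Let $M$ be a closed non-orientable surface of genus $k\geq3$, and let $G$ be a connected simple real Lie group with trivial centre and Lie algebra $\fg$. Each fibre of $o_2$ has exactly one component containing a representation with relatively compact image. The total number of connected components of $\Hom(\pi,G)$ is
$$|\pi_1(G)/2\pi_1(G)|+\nu(\fg),$$
where $\nu(\fg)$ is given by the following tables, and is zero if $\fg$ is not isomorphic to an algebra in them. Congruences are modulo $4$.
$$\renewcommand\arraystretch{1.25}
\begin{array}{l|cccc}
\fg & p\equiv0 & p\equiv1 & p\equiv2 & p\equiv3\\ \hline
\fsl(p,\R),\ p\geq3 & 2&1&0&1\\
\fso(p,p),\ p\geq4 & 4&2&0&2\\
\fso(p,p+1),\ p\geq3 & 2^{k+2}-2+2p(k-2)&2&0&1+2p(k-2)\\
\fso(p,q),\ 3\leq p\leq q-2,\ q\text{ even} & 4&2&0&2\\
\fso(p,q),\ 3\leq p\leq q-2,\ q\text{ odd} & 2^{k+2}&2&0&2
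\end{array}$$
$$\renewcommand\arraystretch{1.25}
\begin{array}{c|ccccccc}
\fg&\fg_{2(2)}&\ff_{4(4)}&\fe_{6(6)}&\fe_{6(2)}&\fe_{7(-5)}&\fe_{8(8)}&\fe_{8(-24)}\\ \hline
\nu(\fg)&1&3&1&1&2&1&1
\end{array}$$
In particular, $o_2$ is a bijection if and only if $\nu(\fg)=0$.
\end{thm}

For instance, for $n\geq 2$ the space $\Hom(\pi,\mathrm{PSL}(n,\R))$ has three components if $n$ is odd, six if $n\equiv0$, and two if $n\equiv2 \pmod 4$. The case $n=2$ is the main theorem of \cite{palesi}. When $\nu$ vanishes, the assumption on the centre can be dropped.

\begin{corollary}\label{cor:main}
Let $G$ be a connected Lie group with reductive Lie algebra, all of whose simple ideals have $\nu=0$. Then $o_2$ is a bijection. This applies whenever each simple ideal is compact, complex, Hermitian or of real rank one.
\end{corollary}

We follow Hitchin's method \cite{hitchin87,hitchin92} of minimizing the energy of harmonic maps on a component. Two steps of this method have usually been carried out one group at a time: the study of singular points, and the classification of the minima. Our main contribution is a uniform treatment of both (Propositions \ref{prop:min} and \ref{prop:lie}). It applies to orientable surfaces too, see Remark \ref{rem:orientable}. From \cite{cayley} we use the list of magical triples and the fact that Cayley components are open and closed.

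Section \ref{sec:lie} contains the Lie theory. In Section \ref{sec:obs} we treat compact groups and count a family of model representations. Section \ref{sec:energy} studies the minima of the energy. In Section \ref{sec:proof} we identify these minima, separate them, and prove the theorem.

\section{Graded nilpotent elements}\label{sec:lie}

Unless stated otherwise, $G$ is non-compact, connected and simple with trivial centre. Thus $G$ is the identity component of $\Aut(\fg)$, and we put $\Out(\fg)=\Aut(\fg)/G$. Let $K$ be a maximal compact subgroup, $\fg=\fk\oplus\fp$ the Cartan decomposition, $\theta$ the Cartan involution and $B$ the Killing form. We extend $\theta$ and $B$ complex linearly.

\subsection{Magical triples}

An $\fsl_2$-triple $(e,h,f)$ is \emph{normal} if $h\in\fk_\C$ and $e,f\in\fp_\C$. Let $\fc$ be its centralizer in $\fg_\C$. A normal triple is \emph{magical} if $\fc\subset\fk_\C$ and all highest weight vectors of positive weight lie in $\fp_\C$. In the language of \cite{cayley}, this says that the triple is magical with canonical real form $\fg$. It cannot happen when $\fg$ is complex, since then $e=(e_1,-e_1)$ and $(e_1,e_1)\in\fk_\C$ is a highest weight vector.

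The \emph{type} of a magical triple is its class under $\Aut(\fg_\C)$. A magical triple determines $\theta$. It is itself determined by $e$, because two choices of $h$ differ by an element of $\fk_\C\cap\ker\ad e\cap\operatorname{im}\ad e=0$.

\begin{thm}[{\cite[Theorem C and its proof]{cayley}}]\label{thm:list}
For a magical triple the eigenvalues of $\ad h$ are even. The types are the following.
\begin{enumerate}[\rm(I)]
\item $\fg$ is split and the triple is principal.
\item $\fg$ is Hermitian of tube type and $h$ is central in $\fk_\C$.
\item $\fg=\fso(p,q)$ with $3\leq p<q$, and the triple is principal in $\fg'=\fso(2p-1,\C)$. Here $\fc=\fso(q-p+1,\C)$.
\item $\fg=\ff_{4(4)},\fe_{6(2)},\fe_{7(-5)}$ or $\fe_{8(-24)}$, and the triple is principal in a subalgebra $\fg'$ of type $G_2$ commuting with $\fc$. Here $\fc$ has type $A_1,A_2,C_3$ or $F_4$ respectively.
\end{enumerate}
\end{thm}

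In case (IV) one has $\fg_\C=\fg'\oplus\fc\oplus(\C^7\otimes W)$ with $\dim W=5,8,14,26$. The nilpotent orbit is $B_3$ in $F_4$ and $D_4$ in the other cases. The centralizer of the triple in the complex adjoint group is connected \cite[\S8.4]{cm}, and the decomposition shows that it has trivial centre.

\subsection{A criterion}

For $\xi\in i\fk$ and $j\in\R$, let $\fk_j$ and $\fp_j$ be the $j$-eigenspaces of $\ad\xi$ in $\fk_\C$ and $\fp_\C$. If $\fg$ is Hermitian, we write $\fp_\C=\fp^+\oplus\fp^-$ for the decomposition under the centre of $\fk$.

\begin{proposition}\label{prop:lie}
Let $e\in\fp_1$ be non-zero. Suppose that $\ad e:\fk_j\to\fp_{j+1}$ is bijective for every real $j>0$. Then at least one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\fg$ is Hermitian and $e\in\fp^+\cup\fp^-$.
\item $e$ belongs to a magical triple $(e,h,f)$, and $\xi-h/2$ lies in the centre of $\fc$.
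\end{enumerate}
\end{proposition}

We first set up the proof. By the graded Jacobson--Morozov theorem there is a triple $(e,h,f)$ with $h\in\fk_0$ and $f\in\fp_{-1}$. The element $\zeta=\xi-h/2$ lies in $\fc\cap\fk_\C$ and is semisimple with real eigenvalues.

The $\mathrm{SU}(2)$ of the triple, $\theta$ and $\exp(i\R\zeta)$ generate a relatively compact group of automorphisms, which therefore preserves a compact real form. So there is an antilinear involutive anti-automorphism $x\mapsto x^*$ of $\fg_\C$, commuting with $\theta$, such that $e^*=f$, $h^*=h$, $\zeta^*=\zeta$, and $\langle x,y\rangle=B(x,y^*)$ is positive definite. The Jacobi identity gives
\begin{equation}\label{eq:jacobi}
\langle[a,b^*],[c,d^*]\rangle-\langle[a,c^*],[b,d^*]\rangle=-\langle[a,d],[b,c]\rangle .
\end{equation}

A \emph{string} is an irreducible $\fsl_2$-submodule of $\fg_\C$ which is $\theta$-stable and on which $\zeta$ is a scalar. The algebra $\fg_\C$ is a direct sum of strings. A string $V$ of \emph{length} $n$ has a weight basis $v_0,\dots,v_n$, from bottom to top. These vectors lie alternately in $\fk_\C$ and $\fp_\C$, and have $\xi$-weights $\ell,\dots,\ell+n$ for some $\ell$. On $V$ the element $\zeta$ acts by $\ell+n/2$. Injectivity of $\ad e$, applied to the tops of $V$ and $V^*$, and surjectivity, applied to the bottom of $V$, give
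\begin{equation}\label{eq:ends}
v_n\in\fk_\C\Rightarrow \ell+n\leq0,\qquad v_0\in\fk_\C\Rightarrow\ell\geq0,\qquad v_0\in\fp_\C\Rightarrow\ell\leq1 .
\end{equation}
In particular, \emph{a string with both ends in $\fk_\C$ has $n=\ell=0$.}

Call a string of odd length \emph{positive} if $v_0\in\fk_\C$, and \emph{negative} otherwise. By \eqref{eq:ends} this is the sign of $\zeta$ on it. The map $*$ exchanges the two kinds.

\begin{lemma}\label{lem:odd}
Every string of odd length has length $1$.
\end{lemma}

\begin{proof}
Suppose that $V$ is positive of length $n\geq3$. Choose the $v_a$ orthonormal, with $[e,v_a]$ a positive multiple of $v_{a+1}$. Number the Clebsch--Gordan summands of $V\otimes V$ by $i=0,\dots,n$, the $i$-th having length $2n-2i$. Those with $i$ odd make up $\Lambda^2V$.

Consider the bracket $\Lambda^2V\to\fg_\C$. The image of the $i$-th summand has its bottom in $\fp_{2\ell+i}$, so it vanishes for $i\geq3$ by \eqref{eq:ends}. By Schur's lemma the bracket is a multiple of an isometry on the remaining summand, which contains $v_0\wedge v_1$. Hence
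\begin{equation}\label{eq:bound}
|[v_a,v_b]|\leq|[v_0,v_1]|\quad\text{for all }a,b.
\end{equation}

Next, $v_a\mapsto v_a'=(-1)^av_{n-a}^*$ is an isomorphism of $\fsl_2$-modules $V\to V^*$, and $v_0'\in\fp_\C$. Under $x\otimes y\mapsto[x,y']$, a summand with $i$ odd goes to zero or to a string with both ends in $\fk_\C$. So on $\Lambda^2V$ this map factors through the invariant line. Put $H_a=[v_a,v_a^*]$. It follows that $Y=H_a+H_{n-a}$ is independent of $a$ and lies in $\fc$, and that $[v_a,v_b']=[v_b,v_a']$ when $a+b\neq n$. In particular
$$[v_0,v_1^*]=[v_{n-1},v_n^*],\qquad [v_0,v_{n-1}^*]=-[v_1,v_n^*].$$
Apply \eqref{eq:jacobi} to $(v_0,v_1,v_{n-1},v_n)$ and use \eqref{eq:bound}. We get
$$|[v_0,v_1^*]|^2+|[v_0,v_{n-1}^*]|^2=-\langle[v_0,v_n],[v_1,v_{n-1}]\rangle\leq|[v_0,v_1]|^2 .$$
By \eqref{eq:jacobi} again, $\langle H_0,H_b\rangle=|[v_0,v_b^*]|^2-|[v_0,v_b]|^2$. Therefore
$$\langle H_0,Y\rangle=\langle H_0,H_1+H_{n-1}\rangle\leq0.$$
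On the other hand, $\langle H_a,Y\rangle=\langle[Y,v_a],v_a\rangle$ is independent of $a$ by Schur's lemma, so it equals $|Y|^2/2$. Thus $Y=0$. This is impossible, since $\langle Y,\zeta\rangle=2\ell+n>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lie}]
Since $\fg$ is simple, $\fg_\C$ has no non-zero proper $\theta$-stable ideal. Let $O_+$ and $O_-$ be the sums of the positive and of the negative strings. By Lemma \ref{lem:odd} they are the eigenspaces for $i$ and $-i$ of the automorphism $\sigma=\theta\exp(-\frac{\pi i}{2}\ad h)$. Put $O=O_+\oplus O_-$.

Suppose that $O\neq0$. Then $O+[O,O]$ is a $\theta$-stable ideal, hence all of $\fg_\C$. By Clebsch--Gordan and \eqref{eq:ends}, the space $[O_\pm,O_\pm]$ is a sum of strings of length $0$ in $\fp_\C$, on which $\pm\zeta>0$. The space $[O_+,O_-]$ is a sum of strings of length $2$ with ends in $\fp_\C$ and strings of length $0$ in $\fk_\C$. Hence
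$$\fg_\C=[O_-,O_-]\oplus O_-\oplus[O_+,O_-]\oplus O_+\oplus[O_+,O_+].$$
Let $\delta$ act on these five summands by $-2,-1,0,1,2$.

The eigenvalues of $\sigma$ show that $[[O_+,O_-],O_\pm]$ and $[[O_\pm,O_\pm],O_\mp]$ lie in $O_\pm$. They also show that $[[O_\pm,O_\pm],O_\pm]$ lies in $O_\mp$, so this last space vanishes by the sign of $\zeta$. Thus $[\delta,\ad x]=\ad(\delta x)$ for $x\in O$. As $O$ generates $\fg_\C$, the map $\delta$ is a derivation. It commutes with $\theta$, so it is given by an element of $\fk_\C$.

The space $\fk_\C$ is spanned by the bottoms of positive strings, the tops of negative strings, and vectors of $h$-weight $0$ in $[O_+,O_-]$. So $h+\delta$ centralizes $\fk_\C$, while $[h+\delta,e]=2e$. This is case (a).

Suppose now that $O=0$. Then every string of positive length has both ends in $\fp_\C$. An element $x\in\fc\cap\fp_\C$ sends the top of such a string to a highest weight vector of positive weight in $\fk_\C$, that is, to zero. These strings generate a $\theta$-stable ideal, so $x$ is central and $x=0$. Hence the triple is magical. Finally, $\zeta$ vanishes on the strings of length $0$ in $\fk_\C$, so it is central in $\fc$.
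\end{proof}

\section{The obstruction map and the models}\label{sec:obs}

We use the presentation
$$\pi=\langle X,Y,A_1,\dots,A_{k-2}\mid[X,Y]A_1^2\cdots A_{k-2}^2\rangle$$
and write $w:\pi\to\Z/2\Z$ for the orientation character. To compute $o_2$, one lifts the images of the generators to the universal cover and evaluates the relator, modulo $2\pi_1(G)$.

\subsection{Compact groups}

Part (i) of the next lemma is due to Ho and Liu \cite{holiu1,holiu2} when $H$ is compact. We give a proof because part (ii) uses the same argument.

\begin{lemma}\label{lem:compact}\
\begin{enumerate}[\rm(i)]
\item If $H$ is a connected Lie group with compact Lie algebra, then $o_2$ is a bijection for $H$.
\item Let $n\geq2$ and $u\in\Hom(\pi,\Z/2\Z)$. The representations $\pi\to\mathrm O(n)$ with determinant $u$ form two components, distinguished by the Stiefel--Whitney class $w_2$. The only exception is $n=2$, $u=w$, where they form one component.
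\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write the universal cover of $H$ as $S\times\R^r$, with $S$ compact and simply connected. It suffices to show that the tuples on which the relator takes a given value form a non-empty connected set. In $\R^r$ they form a non-empty affine space.

The commutator map $S^2\to S$ is onto. Its fibres are connected, because the moment map of a compact connected quasi-Hamiltonian $S$-space has connected fibres \cite[Theorem 7.2]{amm}. So the compact set of solutions in $S^k$ projects onto $S^{k-2}$ with connected fibres, and it is connected.

(ii) For $n\geq3$, lift the generators to $\mathrm{Pin}(n)$. The relator takes a value $\pm1$, which is independent of the lifts and, for fixed $u$, is equivalent to $w_2$. Each component of $\mathrm{Pin}(n)^2$ is a quasi-Hamiltonian $\mathrm{Spin}(n)$-space with the commutator as moment map. So the proof of (i) applies once this map is known to be onto.

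Since $[a,b]=[a,ba]=[b,a]^{-1}$, we may assume $a\notin\mathrm{Spin}(n)$ and $b\in\mathrm{Spin}(n)$. Choose $a$ normalizing a maximal torus $T$ and acting on its Lie algebra as a cyclic permutation of the coordinates with one change of sign. This action has no non-zero fixed vector, so $b\mapsto[a,b]$ maps $T$ onto $T$. Surjectivity follows by conjugation.

For $n=2$, use the presentation with relator $A_1^2\cdots A_k^2$, whose generators all reverse orientation. Reflections have square $1$. The only condition is thus that the angles of the rotations add up to $0$ or $\pi$, and the two cases have different $w_2$. There are no rotations exactly when $u=w$.
\end{proof}

\subsection{Fuchsian representations}

Fix a hyperbolic metric on $M$, with holonomy $j_0:\pi\to\pgl$. Call $\fs\cong\fsl(2,\R)$ a \emph{magical subalgebra} of $\fg$ if it is conjugate to a $\theta$-stable subalgebra whose complexification is spanned by a magical triple.

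An automorphism carrying one magical triple to another commutes with $\theta$. So, by the Kostant--Sekiguchi correspondence \cite[Chapter 9]{cm}, the magical subalgebras of a given type form one $\Aut(\fg)$-orbit. Since the triple is even, the normalizer of $\fs$ in $\Aut(\fg)$ is $\pgl\times C$. The centralizer $C$ is compact because $\fc\subset\fk_\C$. Let $\epsilon\in\Out(\fg)$ be the class of a reflection in $\pgl$.

\begin{definition}
A homomorphism $c:\pi\to C$ is \emph{admissible} if $c(\gamma)$ has class $\epsilon^{w(\gamma)}$ in $\Out(\fg)$ for all $\gamma$. Then $(j_0,c)$ is a representation in $G$, which we call \emph{Fuchsian}. Choose one $\fs$ in each $G$-conjugacy class. A \emph{Fuchsian family} consists of one of these $\fs$ and one component of its space of admissible homomorphisms.
\end{definition}

\begin{proposition}\label{prop:count}
Let $\fg$ be non-Hermitian. If $\fg\neq\fso(p,p+1)$, there are $\nu(\fg)$ Fuchsian families. If $\fg=\fso(p,p+1)$, the number of families of type {\rm(III)} is $2^{k+2}-2,\ 2,\ 0,\ 1$ for $p\equiv0,1,2,3\pmod4$. Distinct families with the same $\fs$ give topologically distinct flat $C$-bundles on $M$.
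\end{proposition}

\begin{proof}
The number $N$ of $G$-classes of $\fs$ of a given type is the index of the image of $\pgl\times C$ in $\Out(\fg)$. For the groups $\Out(\fg)$ see \cite{gundogan}.

\emph{Type }(I). Here $C$ is the group of diagram automorphisms and $\Out(\fg)=\Lambda\rtimes C$. The group $\Lambda$ is $P^\vee/(Q^\vee+2P^\vee)$, where $P^\vee$ and $Q^\vee$ are the coweight and coroot lattices. The element $\epsilon$ is the class in $\Lambda$ of the half sum of positive coroots. So there are $|\Lambda|$ families if this class vanishes, and none otherwise.

For $A_{p-1}$ with $p$ odd, and for $G_2,F_4,E_6,E_8$, the group $\Lambda$ is trivial. For $A_{p-1}$ with $p$ even, $\Lambda=\Z/2\Z$ and $\epsilon=p/2$. For $E_7$, $\epsilon\neq0$. For $D_p$, $\epsilon$ is $p(p-1)/2$ times the class of $(1,0,\dots,0)$. The latter class is zero in $\Lambda=\Z/2\Z$ for $p$ odd, and non-zero in $\Lambda=(\Z/2\Z)^2$ for $p$ even.

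\emph{Type }(III). Here $\Aut(\fg)=\mathrm{PO}(p,q)$ and $C=\mathrm O(n)$ with $n=q-p+1$. The two determinants on $\mathrm O(p)\times\mathrm O(q)$ identify $\Out(\fg)$ with $(\Z/2\Z)^2/\langle(p,q)\rangle$. A reflection in $C$ has class $(0,1)$, and $\epsilon=\lfloor p/2\rfloor(1,1)$. This gives four cases.
\begin{itemize}
\item If $p\equiv2\pmod 4$, no $c$ is admissible.
\item If $p\equiv0\pmod 4$ and $q$ is even, then $N=2$ and $c$ must take values in $\mathrm{SO}(n)$.
\item If $p\equiv0\pmod 4$ and $q$ is odd, then $N=2$ and all $2^k$ determinants are allowed.
\item If $p$ is odd, then $N=1$. The determinant of $c$ must be $w$ if $p\equiv3\pmod4$ and $q$ is even, and trivial otherwise.
\end{itemize}
Lemma \ref{lem:compact}(ii) now gives the stated numbers.

\emph{Type }(IV). The group $\Out(\fg)$ is trivial, except for $\fe_{6(2)}$, where it is the group of diagram automorphisms. In that case the triple lies in $\ff_4$, so $C$ maps onto $\Out(\fg)$. In all cases $N=1$, $\epsilon$ is trivial, and the admissible $c$ are those with values in the identity component of $C$. This is $\mathrm{SO}(3)$, $\mathrm{PSU}(3)$, $\mathrm{PSp}(3)$ or the compact $F_4$. Lemma \ref{lem:compact}(i) gives $2,1,2,1$ families.

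The last assertion also follows from Lemma \ref{lem:compact}.
\end{proof}

\section{Minima of the energy}\label{sec:energy}

Let $\Sigma$ be the orientation cover of $M$. It is a Riemann surface of genus $g=k-1\geq2$, with canonical bundle $\omega$ and antiholomorphic deck involution $\tau$. Objects on $M$ are regarded as $\tau$-invariant objects on $\Sigma$, and all integrals are over $\Sigma$. We use the same letter for a $K$-module and for the associated bundle.

\subsection{Harmonic metrics}

A reduction to $K$ of a flat $G$-bundle, or \emph{metric}, splits the connection as $D=\nabla+\psi$, where $\psi$ is a $\fp$-valued $1$-form. Its \emph{energy} is $\|\psi\|^2$. The metric is \emph{harmonic} if $\nabla^*\psi=0$. We recall some standard facts \cite{corlette,donaldson,hitchin87,simpson,ggm}.

A reductive representation has a harmonic metric. This metric minimizes the energy and is unique up to automorphisms of the flat bundle. Any $\rho$ has a reductive semisimplification in the closure of its conjugacy class, and passing to it does not increase the infimum of the energy. A sequence of harmonic pairs $(\nabla,\psi)$ of bounded energy has a subsequence which converges smoothly modulo gauge. Consequently, on each component of $\Hom(\pi,G)$, the infimum of the energy over all representations and all metrics is attained. A pair attaining it is called a \emph{minimizer}.

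For a harmonic metric, the Higgs field $\varphi=\psi^{1,0}$ is holomorphic for $\bar\partial=\nabla^{0,1}$, and $\tau^*\varphi=\bar\varphi$. The operators $D$ and $\bar\partial+\ad\varphi$ have the same harmonic forms. A $\varphi$-invariant holomorphic subbundle of an associated flat vector bundle has degree $\leq0$, with equality only if it is preserved by $\nabla$ and $\psi$. On sections of the adjoint bundle one has
\begin{equation}\label{eq:laplace}
D^*D=\nabla^*\nabla+(\ad\psi)^*\ad\psi .
\end{equation}

Let $\fz$ be the Lie algebra of flat sections of the adjoint bundle over $\Sigma$. By \eqref{eq:laplace} its elements are $\nabla$-parallel and commute with $\psi$. So it splits under $\theta$ as $\fz=\fz_\fk\oplus\fz_\fp$, and $\tau$ preserves both summands. The goal of this section is the following.

\begin{proposition}\label{prop:min}
Every component of $\Hom(\pi,G)$ has a minimizer with the following property. There is a $\nabla$-parallel section $\xi$ of $i\fk$ over $\Sigma$, with $\tau^*\xi=-\xi$ and $[\xi,\varphi]=\varphi$, such that
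$$\ad\varphi:\fk_j\longrightarrow\fp_{j+1}\otimes\omega$$
is an isomorphism of vector bundles for every real $j>0$.
\end{proposition}

At smooth points of the moduli space of an orientable surface, this is the criterion of Bradlow, Garc\'ia-Prada and Gothen \cite{bgg}. Here no smoothness is assumed. The passage to the centre of the centralizer and the convexity argument below are related to the work of Kim and Pansu on flexibility \cite{kimpansu}.

\subsection{Deformations of a minimizer}

In a given component, fix a minimizer for which $\dim\fz$ is as small as possible.

\begin{lemma}\label{lem:abelian}
The algebra $\fz$ is abelian.
\end{lemma}

\begin{proof}
Let $Z\in\fz_\fk$ satisfy $\tau^*Z=\pm Z$. The Hodge star exchanges invariant and anti-invariant harmonic $1$-forms on $\Sigma$. So there is a non-zero real harmonic form $\lambda$ with the same sign as $Z$. The connections $D+t\lambda Z$ are flat, descend to $M$, and have the same $\psi$. Hence they are minimizers.

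They preserve the trivial subbundle spanned by $\fz$ and its orthogonal complement. For small $t\neq0$ the complement has no non-zero flat section, by semicontinuity, and the flat sections of the trivial subbundle form the centralizer of $Z$ in $\fz$. By minimality $Z$ is central. Thus $\fz_\fk$ is central. Then $[\fz_\fp,\fz_\fp]\subset\fz_\fk$ is $B$-orthogonal to $\fz_\fk$, so it vanishes.
\end{proof}

For a section $Z$ and a $1$-form $\alpha$, put $\mu_Z(\alpha)=\int B(Z,[\alpha\wedge\alpha])$. The next lemma is an equivariant case of the theorem of Goldman and Millson \cite{gm}. It has a direct proof here because $\fz$ is abelian.

\begin{lemma}\label{lem:integrate}
Let $\alpha$ be a $D$-harmonic $\fg$-valued $1$-form on $M$, with $\mu_Z(\alpha)=0$ for all $Z\in\fz$. Then there is a curve of flat connections $D+t\alpha+o(t)$ on $M$, defined for $t$ near $0$.
\end{lemma}

\begin{proof}
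Let $\fz_0=\{Z\in\fz\mid[Z,\alpha]=0\}$. It is $\tau$-stable. It is also $\theta$-stable, since the operators $\ad Z$, $Z\in\fz$, are normal by Lemma \ref{lem:abelian}. Let $\fl$ be the orthogonal complement of $\fz_0$ in its pointwise centralizer. This is a flat $\theta$-stable bundle of subalgebras on $M$.

Write $\alpha=\alpha_0+\alpha_1$, with harmonic summands valued in $\fz_0$ and $\fl$. The form $\alpha_0$ is closed and commutes with $\fz_0\oplus\fl$. So it suffices to integrate $\alpha_1$ inside $\fl$ and then add $t\alpha_0$.

We look for a flat connection $D+t(\alpha_1+\eta+t\beta)$, where $\eta$ is harmonic, $\beta$ lies in a Sobolev space of high order, and both are $\fl$-valued forms on $M$. The equation is
$$D\beta+\tfrac12[(\alpha_1+\eta+t\beta)\wedge(\alpha_1+\eta+t\beta)]=0 .$$
By the hypothesis and Poincar\'e duality, $[\alpha_1\wedge\alpha_1]=[\alpha\wedge\alpha]$ is exact. So there is a solution with $t=0$ and $\eta=0$. The linearization there is $(\eta,\beta)\mapsto D\beta+[\alpha_1\wedge\eta]$.

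A linear form on its cokernel is given by an anti-invariant flat section $Z$ of $\fl$ such that $\int B([Z,\alpha_1]\wedge\eta)=0$ for all invariant harmonic $\eta$. For anti-invariant $\eta$ this integral vanishes too, since $\tau$ reverses orientation. So the harmonic form $[Z,\alpha_1]$ is exact, hence zero. Then $Z\in\fz_0$, and $Z=0$. The linearization is therefore onto, and the implicit function theorem concludes.
\end{proof}

\begin{lemma}\label{lem:J}
There is an anti-invariant $\nabla$-parallel section $J$ of $\fk$ with $[\psi,J]=*\psi$. It commutes with $\fz$.
\end{lemma}

\begin{proof}
The form $\psi$ takes values in the pointwise centralizer of $\fz$. This bundle and its orthogonal complement are both flat. A harmonic form $\alpha$ on $M$ with values in the centralizer satisfies the hypothesis of Lemma \ref{lem:integrate}, so minimality gives $\langle\psi,\alpha\rangle=0$. Also $D^*\psi=0$, and $\psi$ is orthogonal to anti-invariant forms. Hence $\int B(\alpha\wedge*\psi)=0$ for every closed $\alpha$ on $\Sigma$. By duality $*\psi=DJ$ for some section $J$, which we may take anti-invariant.

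Now $D^*DJ=D^*(*\psi)=\pm*[\psi\wedge\psi]$ is $\fk$-valued, and $D^*D$ commutes with $\theta$ by \eqref{eq:laplace}. So the $\fp$-part of $J$ is flat and can be discarded. The two components of $DJ=*\psi$ are then $\nabla J=0$ and $[\psi,J]=*\psi$.

For $Z,Z'\in\fz$ we have $D[J,Z]=[*\psi,Z]=0$ and $B([J,Z],Z')=B(J,[Z,Z'])=0$. Since $B$ is non-degenerate on $\fz$, we get $[J,Z]=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:min}}

Put $\xi=-iJ$, so that $[\xi,\varphi]=\varphi$. Let $\fu$ be the anti-invariant part of $\fz_\fk$. We are free to add any element of $\fu$ to $J$, and the point is to choose it well.

Let $D+\alpha$ be flat, where $\alpha=a+b$ has components in $\fk$ and $\fp$. The $\fk$-part of the curvature equation, paired with $J$ and integrated, reads $2\langle\psi,b\rangle=-\mu_J(\alpha)$. Hence
$$\|\psi+b\|^2-\|\psi\|^2=\|b\|^2-\mu_J(\alpha).$$
Denote the quadratic form on the right by $E(\alpha)$. By minimality, $E(\alpha)\geq0$ for every $\alpha$ satisfying the hypotheses of Lemma \ref{lem:integrate}.

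Let $\cH_j$ be the first hypercohomology of $\ad\varphi:\fk_j\to\fp_{j+1}\otimes\omega$. We represent it by harmonic forms $\beta=a''+b'$, with $a''\in\Omega^{0,1}(\fk_j)$ and $b'\in\Omega^{1,0}(\fp_{j+1})$. Split it into subspaces $\cH_{j,\chi}$ on which each $Z\in\fu$ acts by $i\chi(Z)$. Since $J$ and $\fu$ are anti-invariant, the antilinear involution $\beta\mapsto\tau^*\bar\beta$ preserves each $\cH_{j,\chi}$.

If $\beta=\sum\beta_{j,\chi}$ is fixed by this involution, then $\alpha=\beta+\bar\beta$ is a real $D$-harmonic form on $M$. Use $\mu_Z(\alpha)=\int B([Z,\alpha]\wedge\alpha)$ and the fact that $B$ is negative on $\fk$ and positive on $\fp$. This gives
\begin{equation}\label{eq:hessian}
E(\alpha)=-2\sum j\,\|\beta_{j,\chi}\|^2,\qquad \mu_Z(\alpha)=2\sum\chi(Z)\|\beta_{j,\chi}\|^2\quad(Z\in\fu).
\end{equation}

Replacing $J$ by $J+Z$ changes the index $j$ of $\cH_{j,\chi}$ into $j+\chi(Z)$. We claim that, for a suitable choice, $\cH_j=0$ for all $j>0$. Otherwise the convex piecewise affine function
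$$Z\longmapsto\max\{j+\chi(Z)\mid\cH_{j,\chi}\neq0\}$$
is positive on $\fu$. It then attains a minimum $m>0$, and after changing $J$ we may assume that it does so at $0$. So there is a convex combination $\sum t_\chi\chi=0$ of characters with $\cH_{m,\chi}\neq0$. Choose fixed vectors $\beta_{m,\chi}$ of squared norm $t_\chi$, and let $\beta$ be their sum.

We check that $\mu_Z(\alpha)=0$ for all $Z\in\fz$. For $Z\in\fu$ this follows from \eqref{eq:hessian}. For invariant $Z$ it holds because $\tau$ reverses orientation. For $Z\in\fz_\fp$ we have $\mu_Z(\alpha)=4\operatorname{Re}\int B(Z,[a''\wedge b'])$. This vanishes because $Z$ has $\xi$-weight $0$ and $[a''\wedge b']$ has weight $2m+1\neq0$. So Lemma \ref{lem:integrate} applies to $\alpha$, although $E(\alpha)=-2m<0$. This contradiction proves the claim.

We finish with the Riemann--Roch argument of \cite{bgg}. Let $j>0$. Denote by $r,r'$ the ranks and by $d,d'$ the degrees of $\fk_j$ and $\fp_{j+1}$. Since $\cH_j=0$, the Euler characteristic of the complex is non-negative, that is,
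$$d-d'\geq(g-1)(r+r').$$
Let $I\otimes\omega$ be the saturation of the image of $\ad\varphi$, let $s$ be its rank, and let $t\geq0$ be the colength of the image in it. The kernel of $\ad\varphi$ on $\fk_j$ is $\varphi$-invariant, so it has degree $\leq0$. The sum of $I$ and of all summands of $\fg_\C$ other than $\fp_{j+1}$ is also invariant, so $\deg I\leq d'$. Hence
$$d-d'\leq s(2g-2)-t.$$
Since $g\geq2$, the two inequalities force $s=r=r'$ and $t=0$. \qed

\section{Connected components}\label{sec:proof}

\subsection{Identification of the minimizers}

The group $\mathrm{SO}(p,p+1)=\Aut(\fso(p,p+1))$ has a further family of models, found by Collier \cite{collier} on orientable surfaces. Let $\Delta$ be the preimage in $\Sigma$ of an effective divisor of degree $m$ on $M$, with $0\leq m<p(k-2)$. Put
$$L_i=\omega^{-i}\quad(|i|<p),\qquad L_p=\omega^{-p}(\Delta),\qquad L_{-p}=L_p^{-1}.$$
The \emph{chain} of $\Delta$ is the $\mathrm{SO}(p,p+1)$-Higgs bundle $\bigoplus L_i$, split in two according to the parity of $i$, whose Higgs field is given by the natural maps $L_i\to L_{i+1}\otimes\omega$. We call $m$ its degree. The bound on $m$ says that $\deg L_p<0$. The Fuchsian representations of type (I) give the chain of degree $0$.

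\begin{proposition}\label{prop:models}
Every component of $\Hom(\pi,G)$ contains a representation of one of the following kinds:
\begin{enumerate}[\rm(i)]
\item a representation in $K$;
\item a Fuchsian representation, with $\fg$ not Hermitian;
\item a representation whose Higgs bundle is a chain, with $\fg=\fso(p,p+1)$ and $p\geq3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the minimizer $\rho$ of Proposition \ref{prop:min}. If $\varphi=0$, we are in case (i). Assume that $\varphi\neq0$. Proposition \ref{prop:lie} applies at each point where $\varphi$ does not vanish.

Suppose first that $\fg$ is Hermitian. By Theorem \ref{thm:list}, either $\varphi$ takes all its values in $\fp^+\cup\fp^-$, or $\fg=\mathfrak{sp}(2n,\R)$ and $\varphi$ is principal at some point. In the first case one of the two holomorphic components of $\varphi$ vanishes identically. Since $\tau^*\varphi=\bar\varphi$ and conjugation exchanges $\fp^+$ and $\fp^-$, the other vanishes too, a contradiction. In the second case $\fc=0$, so $\xi=h/2$ at that point. Its trace in $\fk_\C=\mathfrak{gl}(n,\C)$ is
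$$\pm\sum_{i=0}^{n-1}\left(n-\tfrac12-2i\right)=\pm\frac n2\neq0.$$
But $\xi$ is parallel and anti-invariant, so it is $K$-conjugate to $-\xi$. This is again a contradiction.

So $\fg$ is not Hermitian, and $\xi$ is not central in $\fk_\C$. Then $\fk_j\neq0$ for some $j>0$, and $\varphi$ vanishes nowhere. At each point it belongs to a unique magical triple.

Suppose that the type of this triple is constant. The triples then span a holomorphic $\varphi$-invariant subbundle $\mathcal S\cong\omega^{-1}\oplus\mathcal O\oplus\omega$. It has degree $0$, so it is preserved by $\nabla$ and $\ad\psi$. Its normalizer is $\mathcal S\oplus\fc$ with $\fc\subset\fk_\C$, so $\bar\varphi$ takes values in $\mathcal S$. Hence $\mathcal S$ is generated by $\varphi$ and $\bar\varphi$, and it is the complexification of a flat bundle on $M$.

Thus $\rho$ normalizes a magical subalgebra $\fs$, and $\rho=(j,c)$. The harmonic map takes values in the hyperbolic plane of $\fs$. It is a conformal immersion, because $\varphi$ is nilpotent and nowhere zero. So $j$ is conjugate to $j_0$ in $\pgl$. The normalizer of $\fs$ in $G$ contains $\psl$ and $\rho(\pi)$, so it maps onto $\pgl$. After conjugating in $G$ we have $j=j_0$, which is case (ii).

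By Theorem \ref{thm:list}, the type can vary only for $\ff_{4(4)}$ and $\fso(p,p+1)$. For $\ff_{4(4)}$ the centre of $\fc$ is trivial for both types. So $h=2\xi$ at every point, and the type is constant.

For $\fso(p,p+1)$, if the type varies then $\varphi$ is principal somewhere, and $\xi=h/2$ there. The standard bundle therefore splits into eigenlines $L_{-p},\dots,L_p$ of $\xi$, with $L_{-i}=L_i^{-1}$ and $L_0=\mathcal O$. At each point $\varphi$ has Jordan type $(2p+1)$ or $(2p-1,1,1)$. So only the first and the last of the maps $L_i\to L_{i+1}\otimes\omega$ can vanish, and they do so on the same $\tau$-invariant divisor. Finally $L_p$ is preserved by $\varphi$ and not by $\bar\varphi$, so $\deg L_p<0$. This is case (iii).
\end{proof}

\begin{lemma}\label{lem:chains}
For each $0\leq m<p(k-2)$, the classes of representations $\pi\to\mathrm{SO}(p,p+1)$ whose Higgs bundle is a chain of degree $m$ form a non-empty connected set. These representations take values in $\mathrm{SO}_0(p,p+1)$ if and only if $p\equiv0,3\pmod4$.
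\end{lemma}

\begin{proof}
The proper non-zero invariant subbundles of a chain are the $L_i\oplus\dots\oplus L_p$, and they have negative degree. So the chain is stable. It corresponds to an absolutely irreducible $\rho:\pi_1(\Sigma)\to\mathrm{SO}(p,p+1)$, whose class depends continuously on $\Delta$. The centralizer of $\rho$ is trivial.

Fix $\gamma_0\in\pi\setminus\pi_1(\Sigma)$. The representation $\gamma\mapsto\rho(\gamma_0\gamma\gamma_0^{-1})$ corresponds to the chain of $\tau(\Delta)=\Delta$. So it equals $a\rho a^{-1}$ for a unique $a$, and triviality of the centralizer gives $a^2=\rho(\gamma_0^2)$. Thus $\rho$ has a unique extension to $\pi$, which depends continuously on $\rho$. The first assertion follows, since $\mathrm{Sym}^m(M)$ is connected.

The bundle $U=\bigoplus_{i\text{ odd}}L_i$ is the complexification of a real bundle on $M$, of rank $2\lceil p/2\rceil$. The extension lies in the identity component exactly when this real bundle is orientable. The grading $\xi$ of the chain is the only parallel section with $[\xi,\varphi]=\varphi$, so $\tau^*\xi=-\xi$. The sign of $\xi$ therefore defines a complex structure on the real bundle over $\Sigma$, which $\tau$ reverses. The resulting orientation descends to $M$ if and only if $\lceil p/2\rceil$ is even.
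\end{proof}

\subsection{Flags}

It remains to separate the models. Invariants of the restriction to $\Sigma$ do not suffice, since $w_2$ pulls back to zero. We show that the Cayley data of \cite{cayley} descend to $M$. In this subsection $\fg$ is not Hermitian.

\begin{definition}
Let $T$ be a type of magical triple. A \emph{flag of type $T$} on a Higgs bundle is a filtration $(F_j)$ of $\fg_\C$ by holomorphic subbundles with the following property. At each point, in a local coordinate, there is a magical triple $(e,h,f)$ of type $T$ such that $F_j$ is the sum of the eigenspaces of $h/2$ with eigenvalue $\leq j$, and $\varphi-e\in F_0$.
\end{definition}

A Higgs bundle in the image of the Cayley map of \cite{cayley} has a structure group which preserves the grading by $h$, and its Higgs field is $e$ plus a section of $\ker\ad f$. So it has a flag. We use the following consequence of \cite[Theorems A, B and E]{cayley}; for chains see also \cite{collier,sopq}.

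\begin{thm}\label{thm:cayley}
Let $\rho:\pi_1(\Sigma)\to G$ be reductive. If $\rho$ can be deformed to the restriction of a Fuchsian representation of type $T$, then its Higgs bundle has a flag of type $T$. If $\rho$ can be deformed to a chain, then its Higgs bundle has a flag of type {\rm(III)}.
\end{thm}

For a chain, this flag comes from giving $L_i$ weight $i$ for $|i|<p$, and giving $L_{\pm p}$ weight $0$.

Fix a $\theta$-stable magical subalgebra of type $T$, with triple $(e_0,h_0,f_0)$ and centralizer $C$. Given a flag, put $\mathrm{gr}_j=F_j/F_{j-1}$. Let $Q$ be the bundle of graded Lie algebra isomorphisms
$$\fg_\C\longrightarrow\bigoplus_j\mathrm{gr}_j\otimes\omega^j$$
which send $e_0$ to the class of $\varphi$. It is a holomorphic principal $C_\C$-bundle on $\Sigma$.

\begin{lemma}\label{lem:unique}
A Higgs bundle has at most one flag of a given type. This flag depends continuously on $(\nabla,\psi)$.
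\end{lemma}

\begin{proof}
Consider a $K$-submodule of $\fg_\C$ on which $\fc$ acts trivially. The $j$-th graded piece of the associated bundle is $\omega^{-j}$ tensored with a bundle with finite structure group. So the flag induces the Harder--Narasimhan filtration on it. For type (I) we can take all of $\fg_\C$, and uniqueness follows.

For type (III) take the ideal $\fso(p,\C)$ of $\fk_\C$. For type (IV) take the ideal $\fsl(2,\C)$ of $\fk_\C$ generated by the root spaces of $\fg'$ of height $\pm4$. The first step of the filtration is then a line bundle $\mathcal L$ which does not depend on the flag. It has weight $-d$, with $d=2p-4$ and $d=4$ respectively. At a given point let $x$ span $\mathcal L$, and put $y=(\ad\varphi)^{d-1}x\in F_{-1}$. The class of $y$ in $\mathrm{gr}_{-1}$ is $(\ad e)^{d-1}x\in\fg'$.

This element has a non-zero coefficient on every negative simple root of $\fg'$. For $G_2$, the reason is that there is a single root in each of the heights $4,3,2$, the last being the sum of the simple roots. For $\fg'=\Lambda^2\C^{2p-1}$, take a basis with $ev_a=v_{a+1}$, so that $x=v_0\wedge v_2$. Then $\ad e$ has non-negative entries in the basis $v_a\wedge v_b$, $a<b$. Each negative simple root vector $v_a\wedge v_{2p-3-a}$, $0\leq a\leq p-2$, is reached from $x$ by raising first the second index and then the first.

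So the class of $y$ is conjugate to $f$ under a maximal torus of $\fg'$, and $(\ad y)^{2j}:\mathrm{gr}_j\to\mathrm{gr}_{-j}$ is bijective for $j\geq0$. This characterizes $(F_j)$ as the weight filtration of the nilpotent operator $\ad y$. Uniqueness follows.

For continuity, grade $\fg_\C$ by $h/2$, and let $P\subset K_\C$ be the parabolic subgroup with Lie algebra $\fk_{\leq0}$. The map $K_\C\times_P\fp_{\leq1}\to\fp_\C$ is a local biholomorphism at each $v\in e+\fp_{\leq0}$. Indeed, $\ad v:\fk_\C/\fk_{\leq0}\to\fp_\C/\fp_{\leq1}$ is triangular with invertible diagonal blocks. Moreover $[\fk_0,e]=\fp_1$, so the orbit of $e$ in $\fp_1$ is open. By the inverse function theorem, every nearby Higgs bundle has a nearby flag of the same type. By uniqueness it is the only one.
\end{proof}

Suppose now that the Higgs bundle comes from $M$. By uniqueness, the flag at $\tau(x)$ is the complex conjugate of the flag at $x$. Let $\kappa$ be the composite of complex conjugation on $\fg_\C$ with a reflection in $\pgl$, chosen so that $\kappa$ fixes $e_0,h_0,f_0$. Sending $u\in Q_x$ to $\overline{u(\kappa\,\cdot)}\in Q_{\tau(x)}$ defines an involution of $Q$. It covers $\tau$ and commutes with $C$.

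Since $C_\C/C$ is contractible and $\tau$ acts freely, $Q$ has an invariant reduction to $C$, unique up to homotopy. Its quotient is a topological $C$-bundle $Q_M$ on $M$. For a Fuchsian representation $(j_0,c)$ built on the fixed subalgebra, the twist by $\omega^j$ cancels the contribution of $j_0$, and $Q_M$ is the flat bundle with holonomy $c$.

\begin{lemma}\label{lem:invariants}
Consider a component of $\Hom(\pi,G)$ which contains a Fuchsian representation or a chain, with the flags given by Theorem \ref{thm:cayley}. The $K_\C$-orbit of $e$ and the isomorphism class of $Q_M$ are the same for all its reductive points.
\end{lemma}

\begin{proof}
At a given point of $\Sigma$, two choices of the triple are conjugate under the unipotent radical of $P$. There are finitely many $K_\C$-orbits of type $T$, and each is open in their union \cite[Chapter 9]{cm}. So the orbit of $e$ is constant on $\Sigma$. By Lemma \ref{lem:unique}, both invariants are locally constant functions of $(\nabla,\psi)$.

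Extend them to all representations in the component by semisimplification. If $\rho_n\to\rho$, the energies are bounded, so a subsequence of the harmonic pairs converges. Its limit is the pair of the semisimplification of $\rho$, because the space of closed conjugacy classes is Hausdorff \cite{rs}. The invariants are thus locally constant on the component, hence constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Since $\pi_1(K)=\pi_1(G)$, Lemma \ref{lem:compact}(i) shows that each fibre of $o_2$ has exactly one component meeting $\Hom(\pi,K)$. This settles compact $G$. For Hermitian $G$ there is no other component, by Proposition \ref{prop:models}.

Let $G$ be non-compact and not Hermitian. A Higgs bundle with a flag has $\varphi\neq0$. So, by Theorem \ref{thm:cayley} and Proposition \ref{prop:models}, the other components are exactly those which contain a Fuchsian representation or a chain.

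Suppose that two Fuchsian families of the same type lie in one component. By Lemma \ref{lem:invariants} their elements $e$ are $K_\C$-conjugate. By the Kostant--Sekiguchi correspondence their subalgebras are then $G$-conjugate, so they are the same representative $\fs$. Their flat $C$-bundles are topologically isomorphic, and the families coincide by Proposition \ref{prop:count}.

For $\ff_{4(4)}$ we must also separate the two types. A flag of type (I) forces $\varphi$ to be a regular element at each point, since it is a principal nilpotent plus an element of the opposite Borel subalgebra. The Higgs field of a Fuchsian representation of type (IV) is not regular. So these families lie in different components. Proposition \ref{prop:count} now proves the theorem for $\fg\neq\fso(p,p+1)$.

Let $\fg=\fso(p,p+1)$. We count the representations of type (I) as chains of degree $0$, and use flags of type (III) throughout. For a chain of degree $m$, the $\mathrm O(2)$-bundle $Q$ is orientable on $\Sigma$, with Euler number
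$$\pm\deg L_p=\pm2\,(p(k-2)-m)\neq0.$$
This separates chains of different degrees from one another. It also separates them from the Fuchsian families of type (III), for which $Q$ is flat.

By Lemma \ref{lem:chains}, chains occur in $G$ exactly when $p\equiv0,3\pmod4$. In that case the chains of degree $m$ meet at most two components, exchanged by conjugation by $\mathrm{SO}(p,p+1)\setminus G$. We show that these two are distinct.

For each reductive point of such a component, the flag filters the summand $U$ of even rank of the standard bundle. If $p$ is even, the part of negative weight is a maximal isotropic subbundle of $U$. If $p$ is odd, then $\mathrm{gr}_0U$ is an orthogonal plane bundle with non-zero Euler number. Adding its isotropic line of positive degree again gives a maximal isotropic subbundle of $U$.

This subbundle orients the underlying real bundle, which is also oriented by the $G$-structure. The sign comparing the two orientations is constant on the component, as in Lemma \ref{lem:invariants}. Conjugation by $\mathrm{SO}(p,p+1)\setminus G$ reverses it. Hence the chains contribute exactly $2p(k-2)$ components when $p\equiv0,3\pmod4$. Adding the families of Proposition \ref{prop:count} gives the remaining row of the table. \qed

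\begin{proof}[Proof of Corollary \ref{cor:main}]
The group $G/Z(G)$ is a product of simple groups with trivial centre. Let $H\subset G$ be the preimage of one of its maximal compact subgroups. Then $H$ has compact Lie algebra. Since $G/H$ is contractible, $H$ is connected and $\pi_1(H)=\pi_1(G)$.

Let $\rho\in\Hom(\pi,G)$. By Theorem \ref{thm:main}, a path joins its projection to a representation in $H/Z(G)$. Lift the images of the generators along this path, starting from $\rho$. The relator describes a path in $Z(G)$ starting at $1$, which we write as $\exp(2u_t)$ with $u_t$ central and $u_0=0$. Multiplying the image of $A_1$ by $\exp(-u_t)$ gives a path of representations from $\rho$ to $\Hom(\pi,H)$. Lemma \ref{lem:compact}(i) concludes.
\end{proof}

\begin{remark}\label{rem:orientable}
For a closed orientable surface $\Sigma$ of genus at least $2$, Section \ref{sec:energy} remains valid when all conditions involving $\tau$ are deleted, so that $\fu=\fz_\fk$. The same holds for the non-Hermitian part of the proof of Proposition \ref{prop:models}, with $j$ determined up to conjugation in $\pgl$ and with no invariance condition on $\Delta$. So, for $G$ simple, centreless and not Hermitian, each component of $\Hom(\pi_1(\Sigma),G)$ either meets $\Hom(\pi_1(\Sigma),K)$ or lies in a Cayley component. This is the dichotomy predicted for these groups by part (4) of the conjecture in the introduction of \cite{cayley}.
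\end{remark}

\end{document}
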